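\documentclass{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\newcommand{\EAL}{\textsf{EAL}}
\newcommand{\LAL}{\textsf{LAL}}
\newcommand{\PP}{\mathsf{p}}
\newcommand{\QQ}{\mathsf{q}}
\newcommand{\LL}{\mathsf{l}}
\newcommand{\RR}{\mathsf{r}}
\newcommand{\nil}{{\circ}}
\newcommand{\Ev}{\mathit{Ev}}
\newcommand{\nf}{\mathit{nf}}
\newcommand{\inn}{\mathit{in}}
\newcommand{\out}{\mathit{out}}
\newcommand{\Read}{\mathit{Read}}

\title{Optimal Reduction and Grammar Compression:\\
Intrinsic Cost and Instance Optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The normal form of a lambda-term can be read by a token travelling in its
sharing graph, or computed by rewriting the graph with Lamping's algorithm. We
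show that the second process is a compression of the first. Let $g$ be the size
of the smallest grammar generating the paths of the token, and $s$ the largest
size of the token. For every normalising untyped term, the cost of the full
algorithm, bookkeeping included, is polynomially related to $g+s$, up to the
sizes of input and output. It follows that the algorithm is within a cubic bound
of evaluators that copy whole subgraphs at unit cost, such as proof-net reduction
in any order. For terms typable in Elementary Affine Logic we then eliminate $s$.
We give a deterministic evaluator whose time is polynomial in $g$ and in the
sizes of input and output; on some terms this is exponentially less than L\'evy's
optimal number of beta-steps. The same method simulates any Turing machine in time
polynomial in the size of the smallest grammar for its sequence of transitions.
\end{abstract}

\section{Introduction}

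\paragraph{Background and Motivations.}
Lamping's algorithm \cite{Lamping90,GAL92,AG98} evaluates lambda-terms by local
interactions in a graph and never contracts a redex family \cite{Levy80} twice.
This says little about its cost. The number of interactions has no elementary
bound in the number of families \cite{AM01}, and the nodes that do the bookkeeping
can add an exponential overhead of their own \cite{LM96}. Two questions have
accompanied the subject from the start \cite{FS91,Asperti96,LM97,Asperti17}:
\begin{enumerate}
\item \emph{Intrinsic cost}: how much work does the algorithm do, in terms that
do not mention the algorithm?
\item \emph{Optimality of the total work}: is this work necessary, or can another
evaluator do much better on some term?
\end{enumerate}
Baillot, Coppola and Dal Lago \cite{BCDL07} approached the first question through
\emph{context semantics}, which follows a token in the graph. They obtained
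polynomial and elementary bounds for terms typable in Light and Elementary Affine
Logic (\LAL, \EAL), where no bookkeeping is needed. They left open the extension
to the full algorithm and to arbitrary terms, where bounds must be relative.

The obvious semantic measure is the length of the paths of the token. It fails,
since nets that normalise in linear time can have exponentially long paths
\cite{DalLago06}. We show that the \emph{compressed} length of these paths leads
to an answer to both questions.

\paragraph{Optimal Reduction and Compression.}
The closest earlier result is due to Guerrini and Solieri \cite{GS17}: in
elementary and light linear logic, sharing graphs have at most quadratic overhead
over proof-net reduction. Lawall and Mairson \cite{LM97} proposed a cost model
based on L\'evy's labels and showed that the abstract algorithm meets it. Neither
result covers bookkeeping. Dal Lago \cite{DalLago06} used context semantics to
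characterise the cost of the \emph{longest} reductions of a proof-net.

Several of our tools are known. Rewriting the word of a path comes from the
geometry of interaction \cite{Girard89,DR93}, the reading of labels as paths from
\cite{AL95,ADLR94}, and read-back by queries from
\cite{GAL92,Mairson02,BCDL07}. Algorithms on grammar-compressed words are
surveyed in \cite{Lohrey12}; our Lemma~\ref{lem:test} adapts Lohrey's algorithm
for free groups \cite{Lohrey06}. Repetition is used to accelerate cellular
automata in \cite{Gosper84} and to trace curves on surfaces in \cite{EN13}.
Learning and predicting compressible words, in other models than ours, are studied
in \cite{FPV21,Kosoy26}.

\paragraph{Contributions.}
Let $t$ have a normal form of size $m$. Consider the paths that the token follows
in the \emph{unreduced} graph of $t$ in order to read this normal form. Let $g(t)$
be the least number of concatenations that builds them, and $s(t)$ the largest
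size of the token. Let $W(t)$ be the number of interactions of the full algorithm,
run lazily.
\begin{itemize}
\item For every untyped $t$ we prove (Theorem~\ref{th:char})
\[
W(t)\le g(t)\,s(t)^2,\qquad g(t)+s(t)=O\bigl(m\,(W(t)+|t|^2)\bigr).
\]
\item We deduce that $W(t)$ is at most cubic in the number of steps, read-back
included, of any evaluator that moves fans and bookkeeping nodes across whole
subgraphs at unit cost (Theorem~\ref{th:opt}). This covers every order of
proof-net reduction, and gives a relative bound of the kind asked for in
\cite{BCDL07}.
\item For \EAL\ we give a new evaluator whose time is polynomial in $g$ and in the
sizes of input and output (Theorem~\ref{th:eal}). It is thus within a fixed
polynomial, on every input, of every evaluator that keeps track of paths. It can
be exponentially faster than L\'evy's bound (Theorem~\ref{th:sep}).
\item The underlying result is not specific to the lambda-calculus: a Turing
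machine computation can be carried out in time polynomial in its compressed
length, with no grammar given in advance (Theorem~\ref{th:tm}).
\end{itemize}

\section{Lamping's Algorithm}\label{sect:graphs}

A \emph{node} has a \emph{level} $i\in\mathbb N$, a principal port, and one or two
auxiliary ports. Table~\ref{tab:nodes} lists the four kinds. Fans, croissants and
brackets are the \emph{control} nodes. A \emph{graph} consists of finitely many
nodes, free ports and plugs (dead ends), with edges that pair all the ports and
plugs. Its size $|G|$ is the number of edges.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|l|}\hline
Kind & Auxiliary ports $x$ & Offset & Push map ($\Gamma$ has length $i$)\\\hline
logical ($\lambda$, $@$) & $\PP,\QQ$ & $0$ &
 $(\Gamma,a,\Theta)\mapsto(\Gamma,x\,a,\Theta)$\\
fan & $\LL,\RR$ & $0$ & $(\Gamma,a,\Theta)\mapsto(\Gamma,x\,a,\Theta)$\\
croissant & $\mathsf c$ & $-1$ & $(\Gamma,\Theta)\mapsto(\Gamma,\Box,\Theta)$\\
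bracket & $\mathsf b$ & $+1$ &
 $(\Gamma,a,a',\Theta)\mapsto(\Gamma,\langle a,a'\rangle,\Theta)$\\\hline
\end{tabular}
\caption{Nodes of level $i$ and their context semantics.}\label{tab:nodes}
\end{table}

A \emph{cut} is an edge joining the principal ports of two nodes $c$ and $d$. It
is fired by one of two \emph{interactions}.
\begin{itemize}
\item \emph{Annihilation}. If $c$ and $d$ have the same kind and level, they are
removed and the edges at their equally named ports are spliced. Closed loops are
dropped. For logical nodes this is a \emph{beta-step}.
\item \emph{Commutation}. If their levels differ, each is replaced by one copy on
every auxiliary port of the other. The copy $c[d,y]$ receives at its principal
port the edge that was at port $y$ of $d$, and port $x$ of $c[d,y]$ is joined to
port $y$ of $d[c,x]$. Copies of the lower node keep its level. Copies of the
higher node add to its level the offset of the lower one.
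\end{itemize}

\paragraph{Pure Terms.}
We use the standard translation \cite{AG98}. The graph $[t]_i$ has a root and a
free port for each free variable. All the nodes mentioned below have level $i$.
\begin{itemize}
\item $[x]_i$ is a croissant, with auxiliary port at the root and principal port
at $x$.
\item $[\lambda x.u]_i$ has a logical node with principal port at the root, port
$\QQ$ at the root of $[u]_i$, and port $\PP$ at the port $x$ of $[u]_i$, or at a
plug if there is none.
\item $[uv]_i$ has a logical node with port $\QQ$ at the root, principal port at
the root of $[u]_i$, and port $\PP$ at the root of $[v]_{i+1}$. Each variable of
$[v]_{i+1}$ passes through a bracket, and a variable free in both terms is then
merged by a fan. These control nodes have their principal port outward.
\end{itemize}
We put $[t]=[t]_0$, a graph of size $O(|t|^2)$.

The usual rules ask the lower node of a commutation to be a control node. This is
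automatic in reducts of $[t]$. Indeed, edges can be given depths so that a logical
node of level $i$ has depth $i+1$ at $\PP$ and $i$ elsewhere, while a control node
of level $i$ has some depth $n>i$ at its principal port and $n$ plus its offset
elsewhere. Such an assignment excludes the other commutations, and interactions
preserve it.

\paragraph{Light Logics.}
A \emph{stack graph} is a graph with no croissants and no brackets. In
\cite{BCDL07}, type derivations of \EAL\ with second order and fixpoints, hence
also those of \LAL, are translated to graphs of logical nodes and indexed fans.
We call these \emph{\EAL\ graphs}. Taking the index of a fan as its level, and
putting all logical nodes on one higher level, we obtain stack graphs. The two
interactions are then those of the abstract algorithm.

\section{Context Semantics}

\emph{Trees} are given by
$a::=\nil\mid\Box\mid\PP a\mid\QQ a\mid\LL a\mid\RR a\mid\langle a,a\rangle$.
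A \emph{context} is an infinite sequence of trees, numbered from $0$, almost all
equal to $\nil$. We omit the trailing entries $\nil$. The size $|C|$ of a context
is its number of symbols other than $\nil$.

Each auxiliary port has a \emph{push} map, shown in Table~\ref{tab:nodes}. It is
total and injective, and increases the size by one. Its partial inverse is a
\emph{pop}.

\begin{definition}[Runs]
A \emph{path} is a sequence of oriented edges in which consecutive edges traverse
a node, between its principal port and an auxiliary port. A \emph{walk} is a path
with a context on each edge, where a traversal from an auxiliary port applies its
push, and a traversal to an auxiliary port applies its pop. A \emph{run} is a walk
from a free port to a free port. Its first port and context are its \emph{query};
its last port and context are its \emph{answer}.
\end{definition}

\begin{lemma}\label{lem:local}
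Let $x$ and $y$ be push maps of levels $i$ and $j$. If $i=j$ and $x\neq y$, their
ranges are disjoint. If $i<j$, let $y'$ be $y$ with the offset of $x$ added to its
level. Then $x(C_1)=y(C_2)$ iff $C_1=y'(C_0)$ and $C_2=x(C_0)$ for some $C_0$.
\end{lemma}
\begin{proof}
If $i=j$, the maps put different symbols on top of entry $i$. If $i<j$, then $x$
builds entry $i$ of the common result and $y$ builds entry $j$. They use disjoint
entries, and $x$ merely shifts those used by $y$.
\end{proof}

In particular, a query determines a unique maximal walk.

\begin{proposition}\label{prop:residual}
Every cut on a run can be fired. An interaction induces a bijection between the
runs of a graph and those of its reduct, which preserves queries and answers.
\end{proposition}
\begin{proof}
A run meets the two nodes of a cut only by a push at one followed by a pop at the
other. Apply Lemma~\ref{lem:local} to each such passage.
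\end{proof}

The image of a run is its \emph{residual}. A run with no cut consists of pops
followed by pushes. It has length $O(|G|)$: a sequence of pushes that repeated an
edge would cycle forever, and likewise for the pops read backwards. The same bound
holds for a cut-free prefix of a run.

\section{Complexity}\label{sect:complexity}

\begin{definition}[Grammar size and space]
A \emph{(straight-line) program} of length $g$ is a sequence of $g$ words, each
defined as the concatenation of two items. An item is a letter, an earlier word,
or the reverse of an earlier word. The program \emph{generates} its words, their
reverses and the letters. For paths, letters are oriented edges, and the reverse
$\overline\pi$ also turns each edge around.

For a finite set $\Pi$ of runs, $g(\Pi)$ is the least length of a program
generating all their paths, and $s(\Pi)$ is the largest size of their contexts.
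\end{definition}

\subsection{The Upper Bound}

\begin{theorem}[Weight]\label{th:weight}
For every finite set $\Pi$ of runs of a graph there is a number
\[
W(\Pi)\le g(\Pi)\,s(\Pi)^2
\]
with the following property. Any sequence of interactions fires at most $W(\Pi)$
cuts lying on residuals of $\Pi$, and it fires exactly $W(\Pi)$ of them if the
final residuals are cut-free.
\end{theorem}
\begin{proof}
Give distinct names to the initial nodes, and name copies $c[d,y]$ as in
Section~\ref{sect:graphs}. A name determines a kind and a level. In a sequence of
interactions no name is created twice, by induction, since $c[d,y]$ is created
only when $c$ is consumed. Call $\{c,d\}$ the \emph{event} of an interaction
between $c$ and $d$. Distinct interactions of a sequence then have distinct events.

We replay interactions on words. Write $(c,x)$ for the push at port $x$ of $c$,
and $(c,x)^*$ for the pop. The \emph{word} of an oriented edge consists of a pop
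if the edge leaves an auxiliary port, followed by a push if it enters one. The word
of a path is the concatenation of the words of its edges. Consider the rules
\[
\begin{array}{rcll}
(c,x)(d,x)^*&\to&\varepsilon&\text{if $c$ and $d$ have the same level,}\\
(c,x)(d,y)^*&\to&(d[c,x],y)^*\,(c[d,y],x)&\text{if their levels differ,}
\end{array}
\]
both with event $\{c,d\}$. Each step decreases the number of \emph{inversions},
that is, of pairs made of a push and a later pop. Two redexes never overlap, so
they can be fired in either order with the same events. By induction on the number
of inversions, a word $U$ has a unique normal form $\nf(U)$, and all its
normalisations have the same \emph{set} of events $\Ev(U)$. Let $\Ev(\Pi)$ be the
union of these sets over the words of $\Pi$, and put $W(\Pi)=|\Ev(\Pi)|$.

An interaction rewrites the word of a run once for each passage through the cut,
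always with the event of the interaction. Suppose that a sequence of interactions
leads from $\Pi$ to $\Pi'$. Then $\Ev(\Pi)$ is the union of $\Ev(\Pi')$ and of the
events of the fired cuts that lay on residuals. These events are distinct, and
$\Ev(\Pi')$ is empty if $\Pi'$ is cut-free. This proves the stated property.

It remains to bound $W(\Pi)$. Suppose that a word takes a context $C$ to $C'$. By
Lemma~\ref{lem:local} its reducts do the same, and in them every push immediately
followed by a pop is a redex. Its normal form therefore consists of at most $|C|$
pops followed by at most $|C'|$ pushes. Now let $U$ and $V$ be the words of two
consecutive segments of a run. We have
\[
\Ev(UV)=\Ev(U)\cup\Ev(V)\cup\Ev\bigl(\nf(U)\,\nf(V)\bigr).
\]
The context between $U$ and $V$ is a context of the run. Hence $\nf(U)$ has at
most $s(\Pi)$ pushes and $\nf(V)$ has at most $s(\Pi)$ pops. Their concatenation
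has at most $s(\Pi)^2$ inversions, so the last set has at most $s(\Pi)^2$ elements.

In a shortest program for $\Pi$, every path is a segment of a run or of its
reverse. Single edges have no events, and reversing a path does not change its
events. So each of the $g(\Pi)$ concatenations adds at most $s(\Pi)^2$ events.
\end{proof}

\subsection{The Lower Bound}

We prove the converse for a much more liberal kind of rewriting.

\begin{definition}[Block steps]
Let $c$ be a node whose principal edge $e$ leads into a set $B$ of nodes, all of
higher level than $c$. Declare some of the edges between nodes of $B$
\emph{internal}. The ports of $B$ that carry neither $e$ nor an internal edge are
its \emph{doors}. A \emph{block step at $c$} replaces $c$, $e$ and $B$ as follows.
\begin{itemize}
\item For each auxiliary port $x$ of $c$ it makes a copy $B_x$ of $B$ and of its
internal edges, adding the offset of $c$ to all levels. The edge that was at $x$
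is attached to $B_x$ in the place of $e$.
\item For each door it makes a copy of $c$. The principal port of this copy
receives the edge that was at the door, and its port $x$ is joined to that door
of $B_x$.
\end{itemize}
A \emph{move} is an annihilation, a block step, or the deletion of some nodes and
edges, the loose ends being plugged.
\end{definition}

A commutation is a block step in which $B$ is one node and no edge is internal.
In general $B$ can be arbitrarily large, and $e$ need not be a cut.

\begin{lemma}[Lifting]\label{lem:lift}
Suppose that $k$ moves lead from $G$ to $H$. A set $\Pi'$ of runs of $H$, of total
length $\ell$, lifts to a set $\Pi$ of runs of $G$ with the same queries and
answers, and
\[
g(\Pi)\le 4k+\ell,\qquad s(\Pi)\le k+s(\Pi').
\]
If all block steps are at control nodes, then moreover:
\begin{enumerate}
\item[(a)] a traversal of a logical node lifts to one that acts on the same tree;
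\item[(b)] the largest number of symbols $\PP,\QQ$ in a context grows by at most
the number of beta-steps.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $g(\Pi')\le\ell$, and we undo the moves one at a time. A deletion requires
no change.

To undo an annihilation, replace each spliced edge by the path it came from. There
are at most two splices, so four concatenations define these paths, and we
substitute them in the program. The only new contexts are on the cut, and each is
obtained from an old one by a push.

To undo a block step, send the internal edges of $B_x$ to their originals,
replacing each context $C$ on them by $x(C)$. Erase the edges between $B_x$ and
the copies of $c$. Keep every other edge with its context $C$; at an end that was
at port $x$ of $c$, prolong it by $e$ with context $x(C)$. The result is a run,
because $x\circ y'=y\circ x$ by Lemma~\ref{lem:local}. In the program, letters are
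renamed or erased, and the prolongations take at most two concatenations. Contexts
again undergo at most one push.

Items (a) and (b) are immediate from these descriptions.
\end{proof}

\section{Soundness and Completeness}\label{sect:sound}

We now determine the runs that read the normal form of a pure term. A \emph{head
subterm} of a normal form is the whole term or an argument in it. It has the shape
$\lambda x_1\ldots x_k.z\,u_1\ldots u_r$.

\subsection{The Read-back Procedure}

The procedure $\Read(f,\Phi)$ takes a free port and a finite list of trees. The
initial call has the root and the empty list.
\begin{enumerate}
\item Find the least $k$ such that the query $(f;\Phi,\QQ^k\nil)$ has a run. Write
its answer as $(f';\Psi,\QQ^r\nil)$, with $\Psi$ nonempty and as short as possible.
\item If $f'$ is the port of a variable and $\Psi$ has one entry, let $z$ be that
variable. Otherwise write $\Psi=(\Phi',\QQ^{j-1}\PP e)$, and let $z$ be the $j$-th
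variable abstracted by the pending call $\Read(f',\Phi')$.
\item Return $\lambda x_1\ldots x_k.z\,u_1\ldots u_r$, where
$u_i=\Read(f',(\Psi,\QQ^{i-1}\PP\nil))$.
\end{enumerate}
Pushes and pops never inspect a leaf $\nil$, so substituting a tree for one leaf
of the query preserves walks. Hence the paths of the unsuccessful queries of
step~1 are prefixes of the path of the successful one.

\subsection{Decorations}

A \emph{decoration} of a term $u$ in a graph $G$ assigns a logical node $\hat v$
to every abstraction and application $v$ of $u$, and a path $\pi_v$ to every
subterm occurrence $v$. The path $\pi_v$ starts at the root of $G$ if $v=u$.
Otherwise it starts at the node of the parent of $v$: at $\QQ$ for a body, at the
principal port for a function, at $\PP$ for an argument. It ends at the principal
port of $\hat v$ for an abstraction, at port $\QQ$ of $\hat v$ for an application,
at port $\PP$ of the node of the binder for a bound variable, and at the free port
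of the variable for a free one.

An \emph{address} $b$ of $v$ assigns a tree to each argument that contains or
equals $v$. By restriction it is also an address of every ancestor of $v$. A
decoration is \emph{coherent} if there are lists $\Gamma_v(b)$, of length the
level of $\hat v$, and trees $e_z(b)$ for the variable occurrences $z$, such that
$\pi_v$ takes $(\inn_v(b),\Theta)$ to $(\out_v(b),\Theta)$ for all $v$, $b$ and
$\Theta$. Here
\[
\inn_v(b)=\begin{cases}
\text{empty}&v=u,\\
\Gamma_w(b)&v\text{ body or function of }w,\\
\Gamma_w(b),b(v)&v\text{ argument of }w,
\end{cases}
\qquad
\out_v(b)=\begin{cases}
\Gamma_v(b)&v\text{ not a variable},\\
\Gamma_w(b),e_v(b)&v\text{ bound by }w,\\
e_v(b)&v\text{ free}.
\end{cases}
\]

\begin{lemma}\label{lem:decor}
Every reduct of $t$ has a coherent decoration in $[t]$.
\end{lemma}
\begin{proof}
For $t$ itself take the evident nodes and paths, and let $\Gamma_v(b)$ list the
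trees of $b$, outermost first. On the path of a variable, the croissant adds an
entry, and the brackets merge it with the trees of the arguments between the
occurrence and its binder. The fans only modify this merged entry, whose final
value is $e_z(b)$.

Now contract a redex $r=(\lambda x.M)N$, whose abstraction is $v$. Nodes and paths
are inherited, with two changes. First, the root of the copy of $N$ that replaces
an occurrence $z$ of $x$ receives $\pi_z\overline{\pi_v}\pi_N$. Then
$\pi_r\pi_v$ is prefixed to the path of the root of the contractum.

The prefix pushes $\QQ$, follows $\pi_v$ and pops $\QQ$. It thus leads from
$(\Gamma_r(b),\Theta)$ to $(\Gamma_v(b),\Theta)$, which is the context expected by
the body. Between $\pi_z$ and $\pi_N$ the context evolves as
\[
(\Gamma_v(b),e_z(b),\Theta)\mapsto(\Gamma_v(b),\PP e_z(b),\Theta)
\mapsto(\Gamma_r(b),\PP e_z(b),\Theta)\mapsto(\Gamma_r(b),e_z(b),\Theta).
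\]
So in the copy of $N$ at $z$ we use the old lists and trees, at the address that
assigns $e_z(b)$ to $N$. Binders outside $N$ of variables in $N$ are ancestors of
$r$, and their lists do not depend on this choice. Elsewhere we keep the old lists
and trees.
\end{proof}

\begin{proposition}\label{prop:read}
If $t$ has normal form $u$, then $\Read$ returns $u$ on $[t]$, with one call for
each head subterm.
\end{proposition}
\begin{proof}
Take a coherent decoration of $u$, and use the addresses whose trees are all
$\nil$. We claim that the call $\Read(f,\Phi)$ for a head subterm $h$ has this
property: for every $\Theta$, the walk from $(f;\Phi,\Theta)$ follows a fixed path
$E_h$ and then enters $\pi_h$ with context $(\inn_h,\Theta)$. For $h=u$ the path
is empty.

Let $h=\lambda x_1\ldots x_k.z\,u_1\ldots u_r$ have the property. Each abstraction
pops a $\QQ$, so queries with fewer than $k$ of them get stuck. With exactly $k$,
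the walk goes on through the $r$ applications, each pushing a $\QQ$, and ends
$\pi_z$ with context $(\out_z,\QQ^r\nil)$. If $z$ is free, this is the answer.
Otherwise $z$ is bound by the $j$-th abstraction of a head subterm $h'$, with call
$\Read(f',\Phi')$. The walk pushes $\PP$, climbs $j-1$ abstractions and follows
$\pi_{h'}$ and $E_{h'}$ backwards. The answer is
$(f';\Phi',\QQ^{j-1}\PP e_z,\QQ^r\nil)$.

In both cases, the part of the walk from the start of $\pi_z$ onwards remains a
walk with any tail in place of $\QQ^r\nil$. Follow it backwards with tail
$(\QQ^{i-1}\PP\nil,\Theta)$. It then climbs $i-1$ applications and enters
$\pi_{u_i}$ with context $(\inn_{u_i},\Theta)$. This proves the claim for $u_i$.

The calls therefore reproduce the tree of head subterms of $u$. Two pending calls
cannot have the same arguments, since the recursion would then be infinite. So
step~2 finds the right binder.
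\end{proof}

\section{The Cost of Pure Terms}

Let $t$ have a normal form of size $m$. Let $\Pi(t)$ be the set of runs found by
$\Read$ on $[t]$; there are at most $m$. We write $g(t)$, $s(t)$ and $W(t)$ for
the values of $g$, $s$ and $W$ on $\Pi(t)$. The first two are defined without any
graph rewriting.

The \emph{lazy algorithm} executes $\Read$, following each walk in the current
graph. When the walk reaches a cut, it fires the cut and starts the query again.

\begin{theorem}[Characterisation]\label{th:char}
The lazy algorithm returns the normal form of $t$ after exactly $W(t)$
interactions, in time polynomial in $|t|$, $m$ and $W(t)$. No shorter sequence of
interactions makes $[t]$ cut-free. Moreover,
\[
W(t)\le g(t)\,s(t)^2,\qquad g(t)+s(t)=O\bigl(m\,(W(t)+|t|^2)\bigr).
\]
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:residual}, interactions do not affect the calls of
$\Read$. Every walk is a prefix of a residual of $\Pi(t)$, so every fired cut lies
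on such a residual. A completed run is cut-free, and no later interaction touches
its nodes. Theorem~\ref{th:weight} and Proposition~\ref{prop:read} now give the
result of the algorithm, its number of interactions, the minimality of this
number, and the first inequality.

All the graphs met have size $O(W(t)+|t|^2)$, and this also bounds the length of
each attempted walk. So the final runs $\Pi'$ have total length
$\ell=O(m(W(t)+|t|^2))$. A traversal changes the size of a context by one, and the
query of a call exceeds the answer of its parent by at most its number of
abstractions. Therefore
\begin{equation}\label{eq:space}
s(\Pi')\le\ell+m .
\end{equation}
Lemma~\ref{lem:lift} gives the second inequality. Walks, contexts and levels all
have polynomial size, which gives the time bound.
\end{proof}

\begin{theorem}[Instance optimality]\label{th:opt}
Suppose that $k$ moves, with block steps only at control nodes, lead from $[t]$ to
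a graph $H$. If $\Read$ succeeds on $H$ with runs of total length $\ell$, then
\[
W(t)\le(4k+\ell)(k+\ell+m)^2 .
\]
\end{theorem}
\begin{proof}
We show that the runs found on $H$ lift to $\Pi(t)$. Lifting preserves answers, so
by induction on the calls it suffices to see that the least exponent in step~1 is
the same on both graphs.

Mark the leaf in the entry $\QQ^n\nil$ of a query that has a run, with $n>0$. Say
that the run \emph{uncovers} the mark if it pops a $\QQ$ standing directly above
it. If it does not, deleting that $\QQ$ gives a run for $n-1$. Conversely, if a
smaller exponent has a run, then the run for $n$ arises by substitution and does
not uncover the mark. Thus $n$ is least iff its run uncovers the mark. By
Lemma~\ref{lem:lift}(a), this property passes from $H$ to $[t]$.

Inequality~(\ref{eq:space}) holds on $H$ for the same reason as before.
Lemma~\ref{lem:lift} gives $g(t)\le4k+\ell$ and $s(t)\le k+\ell+m$, and
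Theorem~\ref{th:weight} concludes.
\end{proof}

\paragraph{Proof-Nets.}
Take proof-nets with functorial boxes and explicit digging, as in
\cite{DalLago06}. The net of $t$ is $[t]$ with a box around each argument. Its
multiplicative steps are annihilations. Its contraction, dereliction and digging
steps are block steps at a fan, a croissant and a bracket. Weakening is a deletion,
and merging boxes does not change the graph. A cut-free net $H$ is the syntax tree
of the normal form, with control nodes between the variables and their binders.
It is coherently decorated just as $[t]$ is, so $\Read$ succeeds on it with
$\ell=O(m|H|)$. Hence, if \emph{some} reduction reaches $H$ in $k$ steps, then
\[
W(t)=O\bigl((k+m|H|)^3\bigr),
\]
whatever the size of the boxes it copies.

\paragraph{Beta-Reduction.}
The grammar size is also a lower bound for reduction on terms. Thus only a large
token can make Lamping's algorithm slow on a term that has a short reduction and
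a small normal form.

\begin{proposition}\label{prop:beta}
If $t$ reaches its normal form in $n$ beta-reductions, then
$g(t)=O((|t|+m+n)^2)$.
\end{proposition}
\begin{proof}
Decorate the terms of the reduction as in Lemma~\ref{lem:decor}. By the proof of
Proposition~\ref{prop:read}, $O(m^2)$ concatenations build the paths $E_h$ and the
runs from the $m$ paths of the normal form. After a step, every path is a
concatenation of at most five old paths, all but one of which are among $\pi_v$,
$\pi_M$, $\pi_N$ and their reverses. Going backwards, the number of paths needed
thus grows by at most three per step. So each step costs at most $4(m+3n)$
concatenations. The paths of $t$ itself cost $O(|t|^2)$.
\end{proof}

\section{Light Logics and Compressed Evaluation}

Lamping's algorithm pays for the size of the token because it handles its symbols
one at a time. On stack graphs this can be avoided. We use only contexts whose
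entries are \emph{stacks}, that is, words over $\PP,\QQ,\LL,\RR$ followed by
$\nil$; these are the elementary contexts of \cite{BCDL07}. Our evaluator does not
rewrite the graph. It discovers a program for the walk, by testing whether the
token is about to repeat a segment of its past.

\subsection{Compressed Words}

Reversal can be eliminated from a program by doubling its length. We use two
further facts, both presented in \cite{Lohrey12}.
\begin{itemize}
\item[(P1)] Suppose that definitions may also extract a factor of an earlier word,
given by two positions in binary. Such a sequence of definitions can be turned
into a program in polynomial time \cite{Hagenah00}.
\item[(P2)] Given programs for $x$ and $u$, one can decide in polynomial time
whether $x$ occurs in $u$ \cite{KRS97}.
\end{itemize}
With binary search, they also give in polynomial time the first occurrence after
a given position, and the longest common prefix of two words.

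\begin{lemma}[Testing]\label{lem:test}
Given a stack graph, a query whose stacks are given by programs, and a program
for a sequence $u$ of oriented edges, one can decide in polynomial time whether
the walk of the query begins with $u$. If $u$ is its run, one also obtains
programs for the answer.
\end{lemma}
\begin{proof}
To check that $u$ is a path from the right port, compute the first and last edge
of each word used in the program and examine each concatenation. It remains to
check that the pops succeed. Different levels act on different stacks, so we treat
one level at a time.

The action of a path on a stack is either nowhere defined, or given by a pair of
words $(a,b)$: it replaces a prefix $a$ by $b$. The action $(a,b)$ followed by
$(a',b')$ is $(a,b'c)$ if $b=a'c$. It is $(ac,b')$ if $a'=bc$, and otherwise it is
nowhere defined. So each concatenation needs one comparison and a bounded number
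of new definitions of the kind allowed in (P1). We keep all the definitions in one
sequence, of linear length, and make the comparisons by (P1) and (P2). Finally we
apply the action of $u$ to the stack of the query in the same way.
\end{proof}

\begin{lemma}[Learning]\label{lem:learn}
Let $w$ be a prefix of a word over $\Sigma$ that has a program of length $g$.
Suppose we are given only $\Sigma$ and a test telling whether the word of a given
program is a prefix of $w$. Then a program for $w$ can be computed
deterministically, in time polynomial in $|\Sigma|$ and $g$ apart from the time
spent in the tests.
\end{lemma}
\begin{proof}
Let $u$ be the prefix known so far, with $w=uw'$. We extend $u$ by
\emph{phrases}. The next phrase is the longest prefix $v$ of $w'$ that occurs in
$u$, followed by the next letter of $w'$ if there is one. Once $v$ is located,
$|\Sigma|$ tests find this letter or show that $w$ is finished.

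There are at most $2g+1$ phrases \cite{Rytter03}. Indeed, eliminate reversal and
unfold only the first occurrence of each defined word. This splits the word into
at most $2g+1$ pieces, each a letter or a factor of the preceding text. By
induction, the $i$-th phrase ends no earlier than the $i$-th piece, unless $w$ is
finished. By (P1), all the words below therefore have programs of polynomial size.

It remains to locate $v$ among the exponentially many positions of $u$. Let the
\emph{score} of a position $j$ be the length of the longest common prefix of
$u[j..]$ and $w'$. It is computed by binary search with the test, and the highest
score is $|v|$. If the first letter of $w'$ does not occur in $u$, then $v$ is
empty. Otherwise we know a position with some score $L\ge1$. We show how to find
one with score at least $L'=\min(2L,|v|)$. Since $|w|\le2^g$, repeating this until
there is no progress takes at most $g+2$ rounds.

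Let $x$ be the prefix of $w'$ of length $L$. Consider the leftmost occurrence in
$u$ of the prefix of $w'$ of length $L'$. It contains the last letter of a phrase,
for otherwise it would lie in a copied part and occur earlier. So it is an
occurrence of $x$ starting at one of the last $2L$ positions up to the end of some
phrase. Cover these positions by $O(g)$ windows of diameter at most $L/2$. It
suffices to find, in each window, an occurrence of $x$ with the highest score.

This is immediate by (P2) if the window has at most one occurrence. Otherwise let
$j$ and $j+p$ be the first two. Distances between occurrences in the window are
periods of $x$ not exceeding $L/2$. By the periodicity lemma of Fine and Wilf,
they are multiples of the least period. So this period is $p$, and all the
occurrences are at positions $j+ip$. Let $A$ and $B$ be the lengths of the longest
prefixes with period $p$ of $u[j..]$ and of $w'$. At an occurrence $j+ip$ the
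periodic prefix has length $A-ip$, so the score is $\min(A-ip,B)$ unless $A-ip=B$.
Hence the highest score is reached at $j$, or else $B<A$ and it is reached at
$j+A-B$. In the second case $B$ is the score of $j$. Since $A$ is computed from
$u$ alone, we can try both positions.
\end{proof}

\begin{theorem}[Compressed evaluation]\label{th:stack}
There is a deterministic algorithm that takes a stack graph and a query, and
computes programs for the maximal walk of the query and for its answer, if any.
If the path of this walk is a prefix of a word with a program of length $g$, the
time is polynomial in $g$ and in the size of the input.
\end{theorem}
\begin{proof}
Use Lemma~\ref{lem:test} as the test in Lemma~\ref{lem:learn}.
\end{proof}

\subsection{Evaluation of \EAL\ Terms}

We recall what we need from the soundness proof of \cite[Section~7]{BCDL07}. Let
$G$ be an \EAL\ graph of a term with normal form of size $m$. This normal form can
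be read from the context semantics of $G$ itself, by a procedure with the same
structure as $\Read$. For each head subterm, it tries the queries
$(f;S_1,\ldots,S_d,T\QQ^k)$ for $k=0,1,\ldots$, and the first that has a run gives
the number of abstractions. The fan stacks $S_i$ are empty or copied from an
earlier answer, and are otherwise only compared for equality. The logical stack
$T$ has length $O(m)$. Let $\Pi(G)$ be the set of runs found, and put
$g(G)=g(\Pi(G))$.

\begin{theorem}[Optimal evaluation for \EAL]\label{th:eal}
Given an \EAL\ graph $G$, one can compute the normal form of its term, and a
program for $\Pi(G)$, deterministically in time polynomial in $|G|$, $m$ and $g(G)$.
\end{theorem}
\begin{proof}
Answer the $O(m)$ queries by Theorem~\ref{th:stack}. As in
Section~\ref{sect:sound}, the path of each is a prefix of the path of a run in
$\Pi(G)$. A stack of an answer is a word that depends only on the path, followed
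by a suffix of the stack of the query. So each query adds polynomially many
definitions of the kind allowed in (P1), and all stacks keep programs of
polynomial size. They are compared by (P2).
\end{proof}

Call an evaluator \emph{tracing} if it outputs a program for the runs along with
the normal form. Since labels are paths \cite{AL95}, this amounts to carrying
L\'evy's labels in shared form. The proof of Lemma~\ref{lem:lift} shows that a
reduction of sharing graphs or of proof-nets yields such a program with at most
four concatenations per step. Every tracing evaluator needs at least $g(G)$ steps
on $G$. The evaluator of Theorem~\ref{th:eal} is therefore within a fixed
polynomial of all of them, on every input. The converse fails for evaluators based
on rewriting.

\begin{theorem}[Separation]\label{th:sep}
There are \EAL\ graphs $G_n$ of size $O(n)$, whose normal form is a variable, such
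that $g(G_n)=O(n)$ and the following holds. Any sequence of moves, with block
steps only at fans, after which the initial query has a cut-free run, contains at
least $2^n$ beta-steps.
\end{theorem}
\begin{proof}
Let $I=\lambda x.x$, $A=\lambda x.xI$, $K=\lambda x.\lambda z.x$ and
$\mathbf2=\lambda f.\lambda x.f(fx)$. Put $F_0=F$ and $F_{i+1}=\mathbf2F_i$ for
$F\in\{A,K\}$, and let $t_n=A_n(K_n\,y)$. With
$D=\mu\alpha.(\gamma\multimap\gamma)\multimap\alpha$, both $A$ and $K$ have type
$D\multimap D$, and $\mathbf2$ has type
$!(D\multimap D)\multimap{!}(D\multimap D)$. Hence $y:{!D}\vdash t_n:{!D}$. The
graph $G_n$ is the syntax graph of $t_n$, with one fan of level $0$ in each
$\mathbf2$.

Say that a closed term \emph{realises} a partial map $\varphi$ \emph{along} $\pi$
if, whenever $\varphi(\sigma)$ is defined, the walk that enters its graph with
logical stack $\QQ\sigma$ follows $\pi$ and returns with $\PP\varphi(\sigma)$,
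restoring the fan stack. Then $A$ realises $\sigma\mapsto\QQ\sigma$ and $K$
realises $\QQ\sigma\mapsto\sigma$. If $F$ realises $\varphi$ along $\pi$, then
$\mathbf2F$ realises $\varphi\circ\varphi$ along a path $\rho\,\pi\rho'\pi\rho''$,
with $\rho,\rho',\rho''$ of bounded length. Indeed, the walk visits $F$ through
the first occurrence of $f$, passes to the argument $fx$, visits $F$ through the
second occurrence, and leaves through $x$.

So the query with empty stacks builds $\QQ^{2^n}$ in $A_n$, removes it in $K_n$,
and ends at $y$ with empty stacks. Its path has a program of length $O(n)$. A
cut-free run with this query and this answer has only empty contexts.
Lemma~\ref{lem:lift}(b) gives the lower bound.
\end{proof}

In $t_n$, the $2^n$ redexes that discard the copies of $I$ create one another, so
they belong to distinct families. Theorem~\ref{th:eal} nevertheless evaluates
$t_n$ in time polynomial in $n$.

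\subsection{Scope of the Method}

\begin{theorem}[Turing machines]\label{th:tm}
There is a deterministic algorithm that takes a deterministic multitape Turing
machine $M$ and an input $x$ on which $M$ halts, and computes the final state and
programs for the final tapes. Its time is polynomial in $|M|$, $|x|$ and the least
length of a program for the sequence of transitions of $M$ on $x$.
\end{theorem}
\begin{proof}
Keep the scanned symbols in the finite control and the rest of each tape in two
stacks. When a head moves, the written symbol is pushed on one stack, and the
symbol read by the next transition is popped from the other. The proof of
Lemma~\ref{lem:test} then tests whether a word of transitions begins the
computation. At each concatenation we check that the two adjacent transitions fit,
and insert the pops they determine. The initial stacks are padded with as many
blanks as the tested word is long. Lemma~\ref{lem:learn} concludes.
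\end{proof}

The restriction to stacks cannot simply be dropped.

\begin{proposition}\label{prop:hard}
If Theorem~\ref{th:stack} holds for all graphs, even just for deciding whether a
query has a run, then $\mathsf P=\mathsf{NP}$.
\end{proposition}
\begin{proof}
Given programs for binary words $u,v$ of equal length, it is
$\mathsf{NP}$-complete to decide whether some position carries $1$ in both
\cite{Lohrey06,Lohrey12}. We use contexts $(S,M,L)$ and four chains of nodes, with
unused ports plugged. The chains $\mathit{put}_0$ and $\mathit{put}_1$ push a
croissant, a fan and a bracket at level $2$, replacing $L$ by
$\langle\LL\Box,L\rangle$ and $\langle\RR\Box,L\rangle$ respectively. The chain
$\mathit{get}_0$ pops a bracket at level $2$ and pushes one at level $1$, moving
the head of $L$ to $M$. The chain $\mathit{get}_1$ does the same, but pops $\LL$
at level $2$ in between.

The word that puts the bits of $u$ in reverse order and then gets according to the
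bits of $v$ has a program of linear length without reversal. Build a graph with
one piece for each letter and each defined word, a concatenation being a series
connection. A piece used several times is shared by a tree of fans of level $0$ at
its entrance and the mirror tree at its exit. The walk from the empty context
executes the word. It falls into a plug at the first common $1$, and is a run if
there is none. In both cases its path has a program of polynomial length.
\end{proof}

\section{Conclusions}

On every normalising pure term, the cost of Lamping's full algorithm is
determined, up to a polynomial and the sizes of input and output, by two features
of the token machine: the grammar size of its runs and its space. This makes the
algorithm optimal in total work, up to a cubic bound, among evaluators that move
control nodes across subgraphs. For light logics the space can be eliminated, and
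grammar size alone is both necessary and sufficient for tracing evaluation.

Two limits should be kept in mind. The lower bounds do not apply to evaluators
that identify equal subterms of different origin, for instance by memoisation.
Also, we have not extended Theorem~\ref{th:eal} to all pure terms. By
Proposition~\ref{prop:hard}, unless $\mathsf P=\mathsf{NP}$ such an extension must
use the particular structure of the graphs $[t]$.

\begin{thebibliography}{99}\small
\bibitem{Asperti96} A.~Asperti. On the complexity of beta-reduction.
In \emph{POPL}, 1996.
\bibitem{Asperti17} A.~Asperti. About the efficient reduction of lambda terms.
arXiv:1701.04240, 2017.
\bibitem{ADLR94} A.~Asperti, V.~Danos, C.~Laneve, and L.~Regnier. Paths in the
lambda-calculus. In \emph{LICS}, 1994.
\bibitem{AG98} A.~Asperti and S.~Guerrini. \emph{The Optimal Implementation of
Functional Programming Languages}. Cambridge University Press, 1998.
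\bibitem{AL95} A.~Asperti and C.~Laneve. Paths, computations and labels in the
$\lambda$-calculus. \emph{Theoret. Comput. Sci.}, 142(2), 1995.
\bibitem{AM01} A.~Asperti and H.~Mairson. Parallel beta reduction is not
elementary recursive. \emph{Inform. and Comput.}, 170(1), 2001.
\bibitem{BCDL07} P.~Baillot, P.~Coppola, and U.~Dal Lago. Light logics and optimal
reduction: completeness and complexity. In \emph{LICS}, 2007. Full version:
arXiv:0704.2448.
\bibitem{DalLago06} U.~Dal Lago. Context semantics, linear logic and computational
complexity. In \emph{LICS}, 2006. Full version: arXiv:cs/0510092.
\bibitem{DR93} V.~Danos and L.~Regnier. Local and asynchronous beta-reduction.
In \emph{LICS}, 1993.
\bibitem{EN13} J.~Erickson and A.~Nayyeri. Tracing compressed curves in
triangulated surfaces. \emph{Discrete Comput. Geom.}, 49(4), 2013.
\bibitem{FPV21} G.~Fici, N.~Prezza, and R.~Venturini. Adaptive learning of
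compressible strings. \emph{Theoret. Comput. Sci.}, 896, 2021.
\bibitem{FS91} G.~Frandsen and C.~Sturtivant. What is an efficient implementation
of the $\lambda$-calculus? In \emph{FPCA}, 1991.
\bibitem{Girard89} J.-Y.~Girard. Geometry of interaction I. In \emph{Logic
Colloquium '88}. North-Holland, 1989.
\bibitem{GAL92} G.~Gonthier, M.~Abadi, and J.-J.~L\'evy. The geometry of optimal
lambda reduction. In \emph{POPL}, 1992.
\bibitem{Gosper84} R.~W.~Gosper. Exploiting regularities in large cellular spaces.
\emph{Physica D}, 10, 1984.
\bibitem{GS17} S.~Guerrini and M.~Solieri. Is the optimal implementation
inefficient? Elementarily not. In \emph{FSCD}, LIPIcs 84, 2017.
\bibitem{Hagenah00} C.~Hagenah. \emph{Gleichungen mit regul\"aren Randbedingungen
\"uber freien Gruppen}. PhD thesis, Universit\"at Stuttgart, 2000.
\bibitem{KRS97} M.~Karpinski, W.~Rytter, and A.~Shinohara. An efficient
pattern-matching algorithm for strings with short descriptions.
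\emph{Nordic J. Comput.}, 4(2), 1997.
\bibitem{Kosoy26} V.~Kosoy. Stringological sequence prediction I. Preprint, 2026.
\bibitem{Lamping90} J.~Lamping. An algorithm for optimal lambda calculus
reduction. In \emph{POPL}, 1990.
\bibitem{LM96} J.~Lawall and H.~Mairson. Optimality and inefficiency: what isn't a
cost model of the lambda calculus? In \emph{ICFP}, 1996.
\bibitem{LM97} J.~Lawall and H.~Mairson. On global dynamics of optimal graph
reduction. In \emph{ICFP}, 1997.
\bibitem{Levy80} J.-J.~L\'evy. Optimal reductions in the lambda-calculus. In
\emph{To H.~B.~Curry: Essays on Combinatory Logic, Lambda Calculus and Formalism}.
Academic Press, 1980.
\bibitem{Lohrey06} M.~Lohrey. Word problems and membership problems on compressed
words. \emph{SIAM J. Comput.}, 35(5), 2006.
\bibitem{Lohrey12} M.~Lohrey. Algorithmics on SLP-compressed strings: a survey.
\emph{Groups Complex. Cryptol.}, 4(2), 2012.
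\bibitem{Mairson02} H.~Mairson. From Hilbert spaces to Dilbert spaces: context
semantics made simple. In \emph{FSTTCS}, 2002.
\bibitem{Rytter03} W.~Rytter. Application of Lempel--Ziv factorization to the
approximation of grammar-based compression. \emph{Theoret. Comput. Sci.}, 302, 2003.
\end{thebibliography}

\end{document}
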